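\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\edim}{\operatorname{e-dim}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\f}{{\mathbb F}}
\newcommand{\zinf}{{\mathbb Z}_{p^\infty}}
\newcommand{\mor}{{\cal K}}
\newcommand{\lo}{\longrightarrow}
\newcommand{\cov}[1]{\langle #1\rangle}
\newcommand{\black}{\hfill$\blacksquare$}

\begin{document}

\title{Extension dimension and closed subsets of Cartesian products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which suspensions of connected CW-complexes are absolute
extensors for a finite product of arbitrary compact metric spaces. For one
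factor this carries Dranishnikov's extension theorem over to infinite
dimensional compacta. We deduce that the product of two compacta contains a
closed $n$-dimensional subset as soon as their cohomological dimensions over
one prime field are finite and greater than $n$. In particular, the square of
a compactum $X$ with $3\leq \dim_\z X<\infty$ is never hereditarily infinite
dimensional.
\bigskip
\\
{\bf Math. Subj. Class.:} 55M10 (54F45 55P60)
\end{abstract}

\section{Introduction}

A compactum is a non-empty compact metrizable space, and all maps are
continuous. For a CW-complex $K$ we write $\edim X\leq K$ if every map to $K$
from a closed subset of $X$ extends over $X$. Thus $\dim X\leq n$ means
$\edim X\leq S^n$, and the cohomological dimension $\dim_G X$ is at most $n$
when $\edim X\leq K(G,n)$. The prime fields are $\q$ and $\z_p=\z/p\z$.

Dranishnikov \cite{dr-extension} proved that a finite dimensional compactum
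$X$ and a simply connected complex $M$ satisfy $\edim X\leq M$ if and only if
$\dim_{H_n(M)}X\leq n$ for all $n\geq 1$. Together with Bockstein's formulas
this decides the same question for products of finite dimensional compacta.
The criterion fails in general, since there are infinite dimensional compacta
of finite integral cohomological dimension \cite{dr-alexandroff},
\cite{dydak-walsh}. There are also upper bounds for products. If
$\edim X\leq K$ and $\edim Y\leq L$, then $\edim X\times Y\leq K*L$ by Levin
\cite{levin-maps}, and in finite dimensions Dranishnikov and Dydak \cite{dd}
replaced the join by the smash product. Our main result is a necessary and
sufficient condition, valid for all compacta.

\begin{theorem}\label{main}
Let $K$ be a connected CW-complex, let $X_1,\dots,X_m$ be compacta,
$m\geq 1$, and let $Z=X_1\times\dots\times X_m$. Then $\edim Z\leq\Sigma K$
if and only if

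{\rm (a)} $\dim_{H_n(K)}Z\leq n+1$ for every $n\geq 1$, and

{\rm (b)} for every $i$ there is $k$ such that $\edim X_i\leq\Sigma^kK$.
\end{theorem}

Condition (b) holds automatically for a finite dimensional factor, and the
numbers in (a) are computed from the cohomological dimensions of the factors.
So all that has to be added to Dranishnikov's criterion is a stable
condition, and this condition is checked one factor at a time.

Theorem \ref{main} bounds the product by suspensions of the very complex that
bounds the factors, and this has a geometric consequence. An infinite
dimensional compactum is called hereditarily infinite dimensional if it has
no closed subset of positive finite dimension; the first example is due to
Henderson \cite{henderson}. Levin \cite{levin} showed that a product of $n+2$
such compacta contains a closed $n$-dimensional subset. He asked whether
dimensions $n+1$ and $n+2$ occur as well, and whether a product of two
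factors, or a square, can be hereditarily infinite dimensional
\cite[Problems 1.2 and 1.3]{levin}.

\begin{theorem}\label{subsets}
Let $\f$ be a prime field and let $X_1,\dots,X_m$, $m\geq 2$, be compacta
such that the numbers $d_i=\dim_\f X_i$ are positive and finite. Then
$X_1\times\dots\times X_m$ contains a closed subset of covering dimension
$$d_1+\dots+d_m-\max_i d_i-1.$$
\end{theorem}

Levin's theorem is the case $d_1=\dots=d_m=1$, to which
\cite[Proposition 2.7]{levin} reduces hereditarily infinite dimensional
factors. With $m=n+2$, Theorem \ref{subsets} gives a closed subset of
dimension $n+1$ when two of the $d_i$ exceed $1$, and of dimension $n+2$ when
three do. With $m=2$ it gives dimension $\min\{d_1,d_2\}-1$. For powers the
estimate is off by at most $2$.

\begin{corollary}\label{powers}
Let $X$ be a compactum with $0<\dim_\z X<\infty$, let $d$ be the maximum of
$\dim_\f X$ over the prime fields, and let $m\geq 2$. Then $X^m$ contains a
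closed subset of dimension $(m-1)d-1$. If $X$ is hereditarily infinite
dimensional, then $X^m$ has no closed subset of finite dimension greater than
$(m-1)d+1$. If $\dim_\z X\geq 3$, then $X^2$ is not hereditarily infinite
dimensional.
\end{corollary}

Hereditarily infinite dimensional compacta with arbitrarily large $d$ do
exist.

\begin{theorem}\label{example}
For every odd prime $p$ and every $n\geq 1$ there is a hereditarily infinite
dimensional compactum $X$ with $n+1\leq\dim_{\z_p}X\leq\dim_\z X\leq n+2$.
The square of $X$ contains a closed $n$-dimensional subset.
\end{theorem}

For finite complexes, condition (b) comes down to one number for each prime.
Let $\mor(n)$ denote Morava K-theory at $p$, with $\mor(0)$ rational
homology. The type $t_p(K)$ of a finite complex $K$ is the least $n$ for
which the reduced $\mor(n)$-homology of $K$ is non-zero, or $\infty$ if there
is no such $n$.

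\begin{corollary}\label{finite}
One can assign to every compactum $X$ and prime $p$ a number
$h_p(X)\in\{0,1,\dots,\infty\}$ with the following properties. A finite
connected complex $K$ satisfies $\edim X\leq\Sigma K$ if and only if
$\dim_{H_n(K)}X\leq n+1$ for all $n\geq 1$ and $t_p(K)\geq h_p(X)$ for all
$p$. One has $h_p(X\times Y)=\max\{h_p(X),h_p(Y)\}$, and $h_p(X)=0$ if and
only if $X$ is finite dimensional.
\end{corollary}

Our results do not settle Levin's questions completely. For two factors the
following case is left.

\begin{problem}
Let $X$ and $Y$ be hereditarily infinite dimensional compacta such that, for
every prime field $\f$, at least one of $\dim_\f X$ and $\dim_\f Y$ equals
$1$ or $\infty$. Must $X\times Y$ contain a one-dimensional continuum?
\end{problem}

The homotopy theory behind Theorem \ref{main} is the theory of nullification
of Bousfield \cite{bousfield} and Dror Farjoun \cite{farjoun}. We use it to
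show that, at one prime, all iterated loop spaces of $\Sigma K$ become
absolute extensors for a factor once their homotopy groups are killed up to a
fixed degree. This degree does not depend on the number of loops, and so the
property passes to spaces of maps from another, possibly infinite
dimensional, factor.

\section{Proof of Theorem \ref{main}}

We first collect the known facts that the proof needs. All target spaces have
the homotopy type of CW-complexes, and fibre means homotopy fibre. The
property $\edim X\leq K$ is inherited by closed subsets of $X$ and by spaces
homotopy dominated by $K$. For a pointed space $W$ we denote by $W\cov n$ the
$n$-connected cover of the component of the base point.

\begin{theorem}\label{hurewicz}
{\rm \cite{dr-extension}, \cite{cdmv}}
Let $X$ be a compactum and $M$ a CW-complex. If $\edim X\leq M$, then
$\dim_{H_n(M)}X\leq n$ for all $n\geq 1$. If $M$ is simply connected, these
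inequalities imply $\dim_{\pi_n(M)}X\leq n$ for all $n\geq 2$.
\end{theorem}

The next theorem lists consequences of Bockstein's theorem, inequalities and
product formulas.

\begin{theorem}\label{bockstein}
{\rm \cite[\S\S 1--3]{dr-survey}}
Let $X,Y$ be compacta and $G$ an abelian group.

{\rm (i)} If $G\neq 0$ is $p$-torsion, then
$\dim_{\z_p}X-1\leq\dim_G X\leq\dim_{\z_p}X$. If $G$ is a rational vector
space, then $\dim_G X\leq\dim_\q X$.

{\rm (ii)} If $T$ is the $p$-torsion subgroup of $G$, then
$\dim_T X\leq\dim_G X$. If $G$ is not torsion, then $\dim_\q X\leq\dim_G X$
and
$$\dim_{G\otimes\zinf}X\leq\max\{\dim_\q X,\ \dim_G X-1\}.$$

{\rm (iii)} If $H$ is a subgroup of $G$, then
$\dim_G X\leq\max\{\dim_H X,\dim_{G/H}X\}$.

{\rm (iv)} $\dim_G X\times Y\leq\dim_G X+\dim_G Y+1$, and
$\dim_\f X\times Y=\dim_\f X+\dim_\f Y$ for every prime field $\f$.

{\rm (v)} If $\dim_\z X<\infty$, then $\dim_\z X\leq\dim_\f X+1$ for some
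prime field $\f$.
\end{theorem}

The following closure properties are standard; for (i) compare
\cite[Theorem 1.9]{dd}.

\begin{lemma}\label{closure}
Let $X$ be a compactum.

{\rm (i)} Let $E\lo B$ be a fibration with $\edim X\leq F$ for every fibre
$F$. Then for every map $g:X\lo B$, every lift of $g$ over a closed subset
extends to a lift over $X$. In particular, $\edim X\leq E$ if and only if
$\edim X\leq B$.

{\rm (ii)} Let $K'$ be obtained from $K$ by a possibly transfinite sequence
of attachments of cones over complexes $L$ with $\edim X\leq L$. Then
$\edim X\leq K$ if and only if $\edim X\leq K'$. In particular,
$\edim X\leq L$ implies $\edim X\leq\Sigma L$.

{\rm (iii)} If $\edim X\leq K_i$ for all terms of a sequence
$K_1\lo K_2\lo\cdots$, then the same holds for its mapping telescope.
\end{lemma}
{\bf Proof.}
(i) Cover $X$ by finitely many closed sets on which $g$ is null-homotopic.
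Over each of them the induced fibration is fibre homotopy trivial, so that
extending a lift amounts to extending a map into a fibre. Treat these sets
one after another.

(ii) It suffices to deform any map $f:A\lo K'$, with $A$ closed in $X$, into
$K$ relative to $f^{-1}(K)$. By compactness and transfinite induction we may
assume that only one cone $CL$ is attached. Let $C\subset CL$ be the half of
the cone containing the vertex. Over the base of $C$ the map $f$ takes values
in a copy of $L$, and this map extends over $f^{-1}(C)$. Since $C$ is
contractible, replacing $f$ by the extension is a homotopy. The new map
misses the vertex and can be pushed into $K$.

(iii) A compact subset of the telescope lies in a finite part of it.
\black
\\

For a pointed connected complex $A$, the $A$-nullification $P_AN$ of a
pointed connected complex $N$ is obtained by attaching cones along maps
$\Sigma^iA\lo N$, $i\geq 0$, and repeating this until all such maps are
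null-homotopic. One writes $N>A$ if $P_AN$ is contractible. By Lemma
\ref{closure}(ii),
\begin{equation}\label{acyclic}
\edim X\leq A\ \text{ and }\ N>A\quad\text{imply}\quad\edim X\leq N.
\end{equation}
A GEM is a space weakly equivalent to a product of Eilenberg--Mac Lane spaces
of abelian groups.

\begin{theorem}\label{null}
{\rm \cite{bousfield}, \cite{farjoun-smith}, \cite{farjoun}}
Let $A$, $L$ and $N$ be pointed connected complexes.

{\rm (i)} The relation $>$ is reflexive and transitive, and $N>A$ implies
$N\wedge L>A\wedge L$. For $n\geq 1$, $N>S^n$ if and only if $N$ is
$(n-1)$-connected.

{\rm (ii)} If $N$ is simply connected, then $N>\Sigma A$ if and only if
$\Omega N>A$.

{\rm (iii)} If $N>\Sigma A$, then $P_{\Sigma^2A}N$ is a GEM, and the fibre
$N'$ of $N\lo P_{\Sigma^2A}N$ satisfies $N'>\Sigma^2A$.
\end{theorem}

Part (iii) rests on Bousfield's key lemma \cite[Theorem 5.3]{bousfield}; see
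also \cite{cffs}.

For a simply connected complex $M$, let $F_pM$ be the fibre of the
localization $M\lo M[1/p]$ inverting $p$. It is connected, and there are
exact sequences
\begin{equation}\label{groups}
0\lo\pi_{n+1}(M)\otimes\zinf\lo\pi_n(F_pM)\lo
\{p\text{-torsion of }\pi_n(M)\}\lo 0.
\end{equation}
The functor $F_p$ preserves fibre sequences of simply connected spaces.

Fix a prime $p$ and a compactum $X$ with $\dim_{\z_p}X<\infty$, and put
$d(X)=\max\{1,\dim_{\z_p}X\}$. We call a pointed space $W$ {\em small} for
$X$ if $\pi_i(W)$ is $p$-torsion for $i\geq 2$ and $\edim X\leq W\cov n$ for
some $n\geq d(X)$. The last condition then holds for every $n\geq d(X)$.
Indeed, the fibre of $W\cov{n+1}\lo W\cov n$ is $K(\pi_{n+1}(W),n)$, so
Theorem \ref{bockstein}(i) and Lemma \ref{closure}(i) apply.

\begin{lemma}\label{extension}
Let $F\lo T\lo B$ be a fibre sequence of pointed spaces. If $F$ and $B$ are
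small for $X$, then so is $T$.
\end{lemma}
{\bf Proof.}
The groups $\pi_i(T)$, $i\geq 2$, are $p$-torsion. Let $n=d(X)$ and let $F'$
be the fibre of $T\cov n\lo B\cov n$. Then $F'$ is $(n-1)$-connected,
$\pi_n(F')$ is a quotient of $\pi_{n+1}(B)$, and $F'\cov n\simeq F\cov n$.
Lemma \ref{closure}(i), applied to $F'\lo K(\pi_n(F'),n)$, gives
$\edim X\leq F'$. Applied to $T\cov n\lo B\cov n$, it gives
$\edim X\leq T\cov n$.
\black

\begin{proposition}\label{loops}
Let $X$ be a compactum with $\dim_{\z_p}X<\infty$ and let $M$ be a simply
connected complex such that $\edim X\leq\Sigma^k\Omega M$ for some $k$. Then
$\Omega^jF_pM$ is small for $X$ for every $j\geq 0$.
\end{proposition}
{\bf Proof.}
Put $A=\Omega M$ and $M_1=M$. By Theorem \ref{null}(ii), $M_1>\Sigma A$.
Repeated use of Theorem \ref{null}(iii) gives fibre sequences
$$M_{i+1}\lo M_i\lo G_i,\qquad i\geq 1,$$
in which $M_i>\Sigma^iA$ and $G_i$ is a simply connected GEM. In particular,
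$M_i$ is $i$-connected.

Fix $j$. Write $G_i$ as a weak product of Eilenberg--Mac Lane spaces. Then
$(\Omega^jF_pG_i)\cov{d(X)}$ is a weak product of spaces, each with at most
two non-zero homotopy groups. These groups are $p$-torsion and lie in degrees
above $d(X)$. By parts (i) and (iii) of Lemma \ref{closure}, the space
$\Omega^jF_pG_i$ is small. In view of Lemma \ref{extension} it is now enough
to prove that $W=\Omega^jF_pM_i$ is small for one $i$.

Take $i=j+k+d(X)+1$. By Theorem \ref{null}(ii) we have
$\Omega^jM_i>\Sigma^{i-j}A$ and $\Omega^{j+1}M_i>\Sigma^{i-j-1}A$. As
$i-j-1\geq k$, (\ref{acyclic}) gives
$$\edim X\leq\Omega^jM_i\quad\text{and}\quad\edim X\leq\Omega^{j+1}M_i.$$
The space $\Omega^{j+1}(M_i[1/p])$ is the telescope of the $p$-th power maps
of the connected loop space $\Omega^{j+1}M_i$. Hence
$\edim X\leq\Omega^{j+1}(M_i[1/p])$, and the fibre sequence
$$\Omega^{j+1}(M_i[1/p])\lo W\lo\Omega^jM_i$$
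shows that $\edim X\leq W$. Finally, $W$ is $(i-j-1)$-connected and
$i-j-1\geq d(X)$. Thus $W\simeq W\cov{d(X)}$, and $W$ is small.
\black
\\

The next proposition is the step from the factors to the product.

\begin{proposition}\label{product}
Let $X$ and $Y$ be compacta of finite cohomological dimension over $\z_p$.
Suppose that $\Omega^jW$ is small for $X$ and for $Y$ for every $j\geq 0$.
Then $\Omega^jW$ is small for $X\times Y$ for every $j\geq 0$.
\end{proposition}
{\bf Proof.}
The hypothesis passes from $W$ to $\Omega W$, so we only need to treat $j=0$.
Put $a=d(X)$, $b=d(Y)$ and $n=a+b+1$, and let $N$ be an ANR homotopy
equivalent to $W\cov n$. Since $d(X\times Y)<n$, we have to show that
$\edim X\times Y\leq N$. For $j\leq a+1$ we have
$\Omega^jN\simeq(\Omega^jW)\cov{n-j}$ with $n-j\geq b$. Therefore
\begin{equation}\label{forY}
\edim Y\leq\Omega^jN\quad\text{for }0\leq j\leq a+1.
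\end{equation}
Moreover, $\Omega^jN$ is small for $X$ for all $j$, because its highly
connected covers are those of $\Omega^jW$.

Let $B\subset Y$ be closed. The restriction
$$r:\map(Y,N)\lo\map(B,N)$$
is a fibration of ANRs, and it is onto by (\ref{forY}). Let $E$ be any of its
fibres. We prove that $\edim X\leq E$ in two steps.

{\em The space $E$ is $a$-connected.} Let $0\leq i\leq a$. A map $S^i\lo E$
defines a map
$$(Y\times S^i)\cup(B\times D^{i+1})\lo N,$$
which we have to extend over $Y\times D^{i+1}$. This is a lifting problem
over the pair $(Y,B)$ for the fibration $\map(D^{i+1},N)\lo\map(S^i,N)$. The
fibres are equivalent to $\Omega^{i+1}N$, so the problem is solvable by
(\ref{forY}) and Lemma \ref{closure}(i).

{\em The space $E$ is small for $X$.} Represent $(Y,B)$ as the inverse limit
of compact polyhedral pairs $(Y_l,B_l)$, and choose $g\in E$. The map $g$
factors up to homotopy through some $Y_l$. Fibres of $r$ over one path
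component are equivalent, so we may assume that $g$ factors exactly, through
compatible maps $g_l:Y_l\lo N$ for all large $l$. Let $E_l$ be the fibre of
$\map(Y_l,N)\lo\map(B_l,N)$ containing $g_l$. Since $N$ is an ANR, the
homotopy groups of $\map(Y,N)$ and $\map(B,N)$ are the direct limits of those
of $\map(Y_l,N)$ and $\map(B_l,N)$. By the five lemma,
$\pi_i(E)=\varinjlim\pi_i(E_l)$ for $i\geq 2$. Thus $E\cov a$ is equivalent
to the telescope of the spaces $E_l\cov a$.

Build $Y_l$ from $B_l$ one cell at a time. This presents $E_l$ as the top of
a finite tower of fibrations over a point, in which a $j$-cell contributes a
fibre equivalent to $\Omega^jN$. By Lemma \ref{extension}, $E_l$ is small for
$X$. Hence $\edim X\leq E_l\cov a$, {\em with $a$ independent of the
dimension of $Y_l$}, and Lemma \ref{closure}(iii) gives
$\edim X\leq E\cov a$.

The two steps show that $\edim X\leq E$. By Lemma \ref{closure}(i), applied
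to $r$, we obtain the following statement: for closed sets
$A'\subset A\subset X$ and $B\subset Y$, every map
\begin{equation}\label{special}
(A\times B)\cup(A'\times Y)\lo N
\end{equation}
extends over $A\times Y$.

Now consider a map to $N$ from an arbitrary closed set $C\subset X\times Y$.
After extending it over a neighborhood, we may assume that $C$ is a finite
union of closed boxes $A_s\times B_s$, $1\leq s\leq t$. For
$J\subset\{1,\dots,t\}$ put $A_J=\bigcap_{s\in J}A_s$, with $A_\emptyset=X$,
and $B_J=\bigcup_{s\in J}B_s$. We extend the map over the sets $A_J\times Y$
one by one, in order of decreasing $|J|$. When $J$ is reached, the part of
$A_J\times Y$ on which the map is already defined is
$$(A_J\times B_J)\cup\Big(\bigcup_{s\notin J}(A_J\cap A_s)\times Y\Big).$$
So every step has the form (\ref{special}). The last step, $J=\emptyset$,
gives an extension over $X\times Y$.
\black
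\\

It remains to assemble the primes.

\begin{proposition}\label{assemble}
Let $Z$ be a compactum and $M$ a simply connected complex with
$\dim_{H_n(M)}Z\leq n$ for all $n\geq 1$. Suppose that $F_pM$ is small for
$Z$ at every prime $p$ with $\dim_{\z_p}Z<\infty$. Then $\edim Z\leq M$.
\end{proposition}
{\bf Proof.}
We may assume that $\dim Z>0$. By Theorem \ref{hurewicz},
\begin{equation}\label{homotopy}
\dim_{\pi_n(M)}Z\leq n\quad\text{for all }n.
\end{equation}
Only these inequalities will be used. Note the following consequence of Lemma
\ref{closure}(i) and the fibre sequences
$V\cov i\lo V\cov{i-1}\lo K(\pi_i(V),i)$ of a connected space $V$:
\begin{equation}\label{descent}
\edim Z\leq V\cov n\ \text{ and }\ \dim_{\pi_i(V)}Z\leq i\ \ (i\leq n)
\quad\text{imply}\quad\edim Z\leq V.
\end{equation}

Let $\rho=\dim_\q Z\geq 1$. If $\rho=\infty$, then all $\pi_n(M)$ are torsion
by Theorem \ref{bockstein}(ii), and the rationalization $M_\q$ is
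contractible. If $\rho<\infty$, then (\ref{descent}) allows us to replace $M$
by $M\cov{\rho+1}$. This preserves (\ref{homotopy}) and the highly connected
covers of $F_pM$. Now $M_\q$ is built from a point by attaching cones over
rational spheres $S^n_\q$ with $n\geq\rho+1$ \cite{sullivan}. Such a sphere
has at most two non-zero homotopy groups, equal to $\q$ and lying in degrees
at least $n$. Thus $\edim Z\leq S^n_\q$. In both cases we obtain
$\edim Z\leq M_\q$.

Next we show that $\edim Z\leq F_pM$ for every prime $p$. If
$\pi_{n+1}(M)\otimes\zinf\neq 0$, then $\pi_{n+1}(M)$ is not torsion, and so
$n>\rho$. Hence (\ref{groups}), (\ref{homotopy}) and Theorem
\ref{bockstein}(ii), (iii) give
$$\dim_{\pi_n(F_pM)}Z\leq n\quad\text{for all }n\geq 1.$$
If $\dim_{\z_p}Z=\infty$, then these $p$-torsion groups vanish by Theorem
\ref{bockstein}(i), and $F_pM$ is contractible. Otherwise $F_pM$ is small for
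$Z$, and (\ref{descent}) applies.

Enumerate the primes as $p_1,p_2,\dots$ and put
$M^{(i)}=M[1/p_1\cdots p_i]$, $M^{(0)}=M$. The telescope of
$M^{(0)}\lo M^{(1)}\lo\cdots$ is $M_\q$. By (\ref{groups}), the fibre of
$M^{(i-1)}\lo M^{(i)}$ is equivalent to $F_{p_i}M$. Let $f$ be a map to $M$
from a closed subset of $Z$. It extends over $Z$ as a map to $M_\q$ and
therefore, by compactness, as a map to some $M^{(i)}$. Applying Lemma
\ref{closure}(i) $i$ times, we lift this extension to an extension
$Z\lo M$ of $f$.
\black
\\
\\
{\bf Proof of Theorem \ref{main}.}
If $\edim Z\leq\Sigma K$, then (a) holds by Theorem \ref{hurewicz}, and (b)
holds because every $X_i$ embeds in $Z$.

Conversely, assume (a) and (b), and put $M=\Sigma K$. By Theorem \ref{null},
$\Omega M>K$ and hence $\Sigma^k\Omega M>\Sigma^kK$. So (b) and
(\ref{acyclic}) show that for every $i$ we have
$\edim X_i\leq\Sigma^k\Omega M$ for some $k$. Let $p$ be a prime with
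$\dim_{\z_p}Z<\infty$. Then $\dim_{\z_p}X_i<\infty$ for all $i$. By
Proposition \ref{loops}, all the spaces $\Omega^jF_pM$ are small for every
$X_i$. By Proposition \ref{product} and induction on $m$, they are small for
$Z$. Proposition \ref{assemble} and (a) now give $\edim Z\leq M$.
\black

\section{Proofs of Theorem \ref{subsets} and the corollaries}

We pass from Theorem \ref{main} to closed subsets by Levin's argument
\cite{levin}, which uses the following three results.

\begin{theorem}\label{splitting}
Let $Z$ be a compactum and let $K$, $L$ be countable CW-complexes.

{\rm (i) \cite{dr-splitting}} If $\edim Z\leq K*L$, then $Z=A\cup B$ with
$\edim A\leq K$ and $\edim B\leq L$.

{\rm (ii) \cite{olszewski}} Every $A\subset Z$ with $\edim A\leq K$ lies in a
$G_\delta$-subset of $Z$ with the same property.

{\rm (iii) \cite{dydak}} If $Z=A\cup B$ and $\f$ is a prime field, then
$\dim_\f Z\leq\dim_\f A+\dim_\f B+1$.
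\end{theorem}

\noindent
{\bf Proof of Theorem \ref{subsets}.}
Put $Z=X_1\times\dots\times X_m$, $d=\max d_i$, $D=\sum d_i$ and $s=D-d-1$.
The case $s=0$ is trivial, so let $s\geq 1$. By Theorem \ref{bockstein}(iv),
$\dim_\f Z=D$.

Let $K$ be a countable complex of type $K(\f,d)$. Then $\edim X_i\leq K$ for
every $i$, and so $\edim X_i\leq\Sigma^kK$ for all $k$. The reduced homology
groups of $\Sigma^{s+1}K$ vanish in degrees below $D$. They are $p$-torsion
if $\f=\z_p$, and rational vector spaces if $\f=\q$. By Theorem
\ref{bockstein}(i), the dimension of $Z$ with respect to each of them is at
most $D$. Theorem \ref{main}, applied to $\Sigma^sK$, gives
$$\edim Z\leq\Sigma^{s+1}K=K*S^s.$$
By Theorem \ref{splitting}(i), $Z=A\cup B$ with $\dim_\f A\leq d$ and
$\dim B\leq s$. By Theorem \ref{splitting}(ii) we may take $A$ to be a
$G_\delta$-set and $B=Z\setminus A$. Theorem \ref{splitting}(iii) gives
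$D\leq d+\dim B+1$, so that $\dim B=s$. Since $B$ is $\sigma$-compact, the
countable sum theorem provides a compact subset of $B$ of dimension $s$.
\black
\\
\\
{\bf Proof of Corollary \ref{powers}.}
The first assertion is Theorem \ref{subsets}. The last one follows from it,
because $d\geq\dim_\z X-1$ by Theorem \ref{bockstein}(v).

For the upper bound we argue as in \cite[\S 1]{levin}. Let $X$ be
hereditarily infinite dimensional and let $C\subset X^m$ be closed and finite
dimensional. The fibres of the projection $C\lo X^{m-1}$ are finite
dimensional compact subsets of $X$, and hence are zero-dimensional. Such a
map does not lower cohomological dimension \cite{du}. By Alexandroff's
theorem and Theorem \ref{bockstein}(iv), (v),
$$\dim C=\dim_\z C\leq\dim_\z X^{m-1}\leq(m-1)d+1.$$
\black
\\
\\
{\bf Proof of Corollary \ref{finite}.}
Let ${\cal T}(X)$ be the class of finite spectra that are equivalent, up to a
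shift, to $\Sigma^\infty K$ for a finite complex $K$ with $\edim X\leq K$.
Stable maps and stable homotopies between finite complexes are realized after
finitely many suspensions. Consequently $\Sigma^\infty K\in{\cal T}(X)$ if
and only if $\edim X\leq\Sigma^kK$ for some $k$. For the same reason, and by
Lemma \ref{closure}(ii), ${\cal T}(X)$ is closed under cofibres and direct
summands. So it is a thick subcategory.

We apply the thick subcategory theorem of Hopkins and Smith \cite{hs} in its
integral form \cite[\S 9]{balmer}. It says that either ${\cal T}(X)$ contains
all finite spectra, or there are unique numbers
$h_p(X)\in\{1,2,\dots,\infty\}$ such that ${\cal T}(X)$ consists of the
finite spectra of type at least $h_p(X)$ at every $p$. The first case occurs
exactly when ${\cal T}(X)$ contains the spheres, that is, when
$\dim X<\infty$. In this case we put $h_p(X)=0$ for all $p$. The criterion
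for $\edim X\leq\Sigma K$ is now Theorem \ref{main} with $m=1$.

Clearly ${\cal T}(X\times Y)\subset{\cal T}(X)\cap{\cal T}(Y)$. Conversely,
let $K$ be a finite connected complex with $\edim X\leq K$ and
$\edim Y\leq K$. By Theorems \ref{hurewicz} and \ref{bockstein}(iv), the
finitely many non-zero groups $H_n(K)$, $n\geq 1$, give finite numbers
$\dim_{H_n(K)}X\times Y$. So Theorem \ref{main} yields
$\edim X\times Y\leq\Sigma^kK$ for large $k$. Thus
${\cal T}(X\times Y)={\cal T}(X)\cap{\cal T}(Y)$, which is the formula for
$h_p(X\times Y)$.
\black

\section{Proof of Theorem \ref{example}}

The construction combines the method of Dranishnikov \cite{dr-alexandroff}
and Dydak and Walsh \cite{dydak-walsh} with the partitions of Walsh
\cite{walsh}. Let $h=\mor(n)$ be Morava K-theory at $p$, extended to compact
pairs by continuity. It is multiplicative, and its coefficients form a graded
field.

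\begin{theorem}\label{rw}
{\rm \cite{rw}}
The reduced $h$-homology of $K(\z,n+2)$ is zero, and that of $K(\z_p,n)$ is
not.
\end{theorem}

Put $I=[0,1]$. Given maps $f_1,f_2,\dots$ from a compactum $T$ to $I$ and a
finite set $J$ of indices, let $u_J$ be the pull-back of the generator of
$h^{|J|}(I^J,\partial I^J)$ under $(f_i)_{i\in J}$. Up to sign, $u_J$ is the
product of the classes $u_i$, $i\in J$.
\\
\\
{\bf Step 1.} {\em There are $T$ and $f_1,f_2,\dots$ such that
$\dim_\z T\leq n+2$ and $u_J\neq 0$ for all $J$.}

We construct an inverse sequence of compact polyhedra $P_l$ and PL maps,
starting with a point. The polyhedron $P_l$ will carry PL maps
$f_1,\dots,f_l$ with $u_{\{1,\dots,l\}}\neq 0$. Given $P_l$, put
$P=P_l\times I$ and let $f_{l+1}$ be the last coordinate. The class
$u=u_{\{1,\dots,l+1\}}$ is non-zero on $P$.

Let $K$ be a countable simplicial complex of type $K(\z,n+2)$, and let a map
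to $K$ from a subpolyhedron $A_0\subset P$ be given. After a homotopy it
extends to a PL map $g$ on a polyhedral neighborhood $A$ of $A_0$. Let $B$ be
the closure of $P\setminus A$, and let
$$W={\rm graph}(g)\cup(B\times K)\subset P\times K.$$
By Theorem \ref{rw} and the Mayer--Vietoris sequence, the projection
$W\lo P$ is an $h_*$-isomorphism over every subpolyhedron of $P$. So the
pull-back of $u$ is non-zero on some relative homology class of $W$. This
class is carried by $P_{l+1}={\rm graph}(g)\cup(B\times K')$ for some finite
subcomplex $K'\supset g(A)$. Thus $u\neq 0$ on $P_{l+1}$, and the projection
$P_{l+1}\lo K$ extends the pull-back of $g|A_0$.

Up to homotopy, there are countably many maps to $K$ from subcomplexes of the
iterated barycentric subdivisions of each $P_l$. We arrange that each of them
is pulled back and extended at some later stage. Every map to $K$ from a
closed subset of $T=\varprojlim P_l$ is homotopic to a restriction of the
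pull-back of one of these maps. Hence $\edim T\leq K$. By continuity,
$u_J\neq 0$ on $T$ for all $J$.
\\
\\
{\bf Step 2.} {\em There is a hereditarily infinite dimensional compactum
$X\subset T$ on which $u_J\neq 0$ whenever $J$ consists of multiples of $3$.}

Choose maps $\pi_j:T\lo I$, $j\geq 1$, such that any two distinct points of
$T$ are sent to $0$ and $1$ by some $\pi_j$. Fix $j$, and put $a=3j-2$ and
$b=3j-1$. Call a pair of maps $g,g':T\lo[-1,1]$ admissible if $g=-1$ where
$f_a\leq 1/4$, $g=1$ where $f_a\geq 3/4$, and $g'$ is related to $f_b$ in the
same way. Let $(g_k,g'_k)$, $k\geq 1$, be a uniformly dense sequence of
admissible pairs. Take maps $\varepsilon_k:I\lo[0,1/k]$ with disjoint
supports and points $c_k$ with $\varepsilon_k(c_k)>0$. Take also a
non-decreasing map $\varphi:I\lo[-1,1]$ with $\varphi(0)=-1$, $\varphi(1)=1$
and $\varphi=0$ on $[1/4,3/4]$. Let $S_j$ and $S'_j$ be the zero sets of the
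continuous functions
$$\varphi(f_a)+\sum_k\varepsilon_k(\pi_j)\,g_k\qquad\text{and}\qquad
\varphi(f_b)+\sum_k\varepsilon_k(\pi_j)\,g'_k.$$
Then $S_j$ is a partition between $f_a^{-1}(0)$ and $f_a^{-1}(1)$, and $S'_j$
is a partition between $f_b^{-1}(0)$ and $f_b^{-1}(1)$. Both $g_k$ and $g'_k$
vanish on $S_j\cap S'_j\cap\pi_j^{-1}(c_k)$. Put
$X=\bigcap_j(S_j\cap S'_j)$.

Let $C\subset X$ be a non-degenerate continuum, and choose $j$ with
$\pi_j(C)=I$. Every pair $(g_k,g'_k)$ has a common zero in $C$, and by
density so does every admissible pair. Suppose that $\dim C=1$. An admissible
pair sends the closed set where $f_a$ or $f_b$ lies outside $(1/4,3/4)$ to
the boundary of the square $[-1,1]^2$. We can extend this restriction over
$C$ with values in the boundary, and then over $T$ with values in the square.
The result is an admissible pair with no common zero in $C$, a contradiction.
So $X$ contains no one-dimensional continuum, and hence no closed subset of
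positive finite dimension.

Suppose that $u_{J\cup\{a\}}\neq 0$ on a closed set $R\subset T$, where
$a\notin J$, and that $S$ is a partition between $f_a^{-1}(0)$ and
$f_a^{-1}(1)$. Then $u_J\neq 0$ on $R\cap S$. Indeed, otherwise $u_J$ would
vanish on a neighborhood of $R\cap S$ in $R$, while $u_a$ vanishes on every
closed set missing $S$, and their product would be zero. By induction and
continuity, $u_J\neq 0$ on $X$ for every $J$ consisting of multiples of $3$.
So $X$ maps essentially to cubes of all dimensions, and $\dim X=\infty$.
\\
\\
{\bf Step 3.} {\em We have $\dim_{\z_p}X\geq n+1$.}

Suppose that $\edim X\leq L=K(\z_p,n)$. Let $e$ be connective Morava
K-theory, so that $h=v_n^{-1}e$. By Theorem \ref{rw} there are $j\geq 1$ and
classes $x\in\tilde e_j(L)$ and $y\in\tilde h^j(L)$ with
$\langle y,x\rangle=1$. They factor the unit $S^j\lo\Sigma^jh$ through
$L\wedge e$. Hence, for $|J|=j+1$, the map representing $u_J$ factors through
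the connected space $V=\Omega^\infty(\Sigma L\wedge e)$.

The space $\Omega V$ is the telescope of the spaces $\Omega^l(L\wedge e_l)$,
where the $l$-th space $e_l$ of $e$ is $(l-1)$-connected. By Theorem
\ref{null}, $L\wedge e_l>\Sigma^lL$ and $\Omega^l(L\wedge e_l)>L$. Therefore
$\edim X\leq\Omega V$ by (\ref{acyclic}) and Lemma \ref{closure}(iii). Apply
Lemma \ref{closure}(i) to the path fibration of $V$. It shows that a map
$X\lo V$ sending a closed set to the base point is null-homotopic relative to
that set. Thus $u_J=0$ on $X$, contrary to Step 2.
\\

We have shown that $n+1\leq\dim_{\z_p}X\leq\dim_\z X\leq n+2$. By Theorem
\ref{subsets}, $X^2$ contains a closed subset of finite dimension at least
$n$, and therefore one of dimension exactly $n$.
\black

\end{document}
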